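\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}

\title{On the order of additive bases which are $B_h$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k(h)$ be the least integer $k$ such that some $B_h$ set of positive
integers is an asymptotic basis of order $k$. Kiss and S\'andor proved that
$k(h)\le 2h$ and asked whether the order $2h-1$ can be reached. We show that
it can, for every $h\ge2$. We also show that it is not optimal for large $h$,
since $k(h)\le(2-10^{-6})h$. The proofs rest on a random encoding which turns a
sparse covering of certain finite groups into a covering of all large integers
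without creating repeated sums. For the same problem in a large cyclic group,
we prove that the least order is exactly $h+1$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $h\ge2$ be an integer. A subset $A$ of an abelian group is a
\emph{$B_h$ set} if an equality
$$
a_1+\cdots+a_h=a_1'+\cdots+a_h'
$$
between elements of $A$ holds only when the two sides have the same terms up to
order. The $B_2$ sets are known as \emph{Sidon sets}. We write $kA$ for the set
of sums of $k$ elements of $A$, with repetitions allowed. A set $A$ of positive
integers is an \emph{asymptotic basis of order $k$} if $kA$ contains every large
integer. Its counting function then satisfies $A(x)\gg x^{1/k}$. We denote by
$k(h)$ the least $k$ for which some $B_h$ set of positive integers is an
asymptotic basis of order $k$.

\medskip
It is known that $k(h)\ge h+1$ (see the introduction of \cite{KS2}).
Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} asked whether $k(2)=3$. After
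several partial results, among them \cite{DP,KRS,Ci2}, this was proved by
Pilatte \cite{Pi}, whose theorem was refined by Niu \cite{Ni}. For general $h$,
Kiss and S\'andor obtained $k(h)\le 2h+1$ in \cite{KS1} and $k(h)\le2h$ in
\cite{KS2}. They posed the problem of determining $k(h)$, and raised in
particular the question of the order $2h-1$. Our first result answers that
question.

\begin{theorem}\label{th:first}
For every $h\ge2$, there exists a $B_h$ set of positive integers which is an
asymptotic basis of order $2h-1$.
\end{theorem}

Pilatte remarked in \cite{Pi} that a modification of his argument should give
this statement, but we know of no written proof. His Sidon set is obtained
without deleting any element. For $h\ge3$, the corresponding $B_h$ sets of
Cilleruelo \cite{Ci1} require a deletion, and one has to prevent it from
destroying all the representations of some integer. Our argument tolerates the
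deletion of any small proportion of the elements. It also avoids the deep
equidistribution theorem of Sawin \cite{Sa} used in \cite{Pi,Ni}. We need only
Chebyshev's estimates, primes in a fixed progression and the Hasse--Weil bound.

Cilleruelo's sets, which build on an idea of Ruzsa \cite{Ru}, satisfy
$$
A(x)=x^{c_h+o(1)},\qquad c_h=\sqrt{(h-1)^2+1}-(h-1)<\frac1{2h-2}.
$$
No set of this density is a basis of order $2h-2$. Since moreover $k(2)=3$, one
might expect that $k(h)=2h-1$ for all $h$. Our second result shows that this is
false, by an amount proportional to $h$.

\begin{theorem}\label{th:second}
For every $h\ge2$, we have $k(h)\le(2-10^{-6})h$.
\end{theorem}

We have not optimised the constant, and we do not determine $k(h)$ for any
$h\ge3$. In cyclic groups, on the other hand, the problem can be solved
completely.

\begin{theorem}\label{th:cyclic}
Let $h\ge2$ and let $N$ be large enough in terms of $h$. Then there is a $B_h$
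set $A\subset\Z/N\Z$ such that $(h+1)A=\Z/N\Z$, and there is none such that
$hA=\Z/N\Z$.
\end{theorem}

The case $h=2$ is due to Cilleruelo \cite{Ci2}.

We start with Theorem \ref{th:cyclic}, because the lemmas leading to it are
needed afterwards. Theorem \ref{th:first} is proved in Section \ref{S3} and
Theorem \ref{th:second} in Section \ref{S4}. Throughout, $k>h$ is a fixed
integer, and implied constants may depend on $h$, $k$ and the other fixed
parameters.

\section{\bf Bases in cyclic groups}\label{S2}

\subsection{Sums on the moment curve}
For a prime $P$ and $x\in\F_P$, let
$$
\gamma(x)=(x,x^2,\dots,x^h)\in\F_P^h.
$$
We shall use the Hasse--Weil bound \cite[Theorem 5.2.3]{St}: a function field of
genus $g$ with full constant field $\F_P$ has at least $P+1-2g\sqrt P$ places of
degree one. Its use for counting split polynomials is standard; see for instance
\cite{Mi}.

\begin{lm}\label{lm:curve}
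Let $P\equiv1\pmod k$ be a large enough prime.
\begin{enumerate}[label=\rm\alph*)]
\item A sum of at most $h$ terms $\gamma(x)$ with $x\in\F_P^*$ determines the
multiset of its terms.
\item For every $z\in\F_P^h$, there are at least $P/(2\cdot k!)$ pairwise
disjoint $k$-element sets $X\subset\F_P^*$ such that $\sum_{x\in X}\gamma(x)=z$.
\end{enumerate}
\end{lm}

\begin{proof}
a) Add zeros to the multiset until it has $h$ terms, and apply Newton's
identities.

\smallskip\noindent
b) By Newton's identities again, there is a monic polynomial $f\in\F_P[T]$ of
degree $k$ whose roots have $z$ as their first $h$ power sums. As $h<k$, the same
holds for $f-\tau$, for every $\tau\in\F_P$. These polynomials have pairwise
disjoint sets of roots.

Let $K$ be the splitting field of $f(T)-t$ over $\F_P(t)$. Put $t=u^{-k}$. The
polynomial $u^kf(y/u)-1$ reduces modulo $u$ to $y^k-1$, which has $k$ distinct
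roots in $\F_P$. By Hensel's lemma, $K$ embeds in $\F_P((u))$, so its full
constant field is $\F_P$. The Galois extension $K/\F_P(t)$ has degree dividing
$k!$, hence is tame. It is unramified away from infinity and the at most $k-1$
critical values of $f$. By the Riemann--Hurwitz formula, the genus of $K$ is
$O(1)$.

Thus $K$ has at least $P-O(\sqrt P)$ places of degree one, and at most $k!$ of
them lie above a given place of $\F_P(t)$. If one of them lies above $t=\tau$,
then $f-\tau$ splits over $\F_P$, as one sees by reducing the roots of $f(T)-t$.
Discarding infinity, the critical values and $f(0)$, we are left with at least
$P/k!-O(\sqrt P)$ values of $\tau$ for which $f-\tau$ has $k$ distinct roots in
$\F_P^*$.
\end{proof}

The next lemma will play the part of the auxiliary set of
\cite[Lemma 3.1]{Pi}.

\begin{lm}\label{lm:colours}
There exist a prime $P$ and disjoint sets $U_0,U_1\subset\F_P^h\setminus\{0\}$
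with the following properties.
\begin{enumerate}[label=\rm\alph*)]
\item A sum of at most $h$ elements of $U_0\cup U_1$ determines the number of its
terms that lie in $U_1$.
\item For all $e_1,\dots,e_k\in\{0,1\}$, we have $U_{e_1}+\cdots+U_{e_k}=\F_P^h$.
\end{enumerate}
\end{lm}

\begin{proof}
Take $P$ as in Lemma \ref{lm:curve} and split $\gamma(\F_P^*)$ into two classes
uniformly at random. Then a) always holds. Property b) fails with probability at
most $2^kP^h(1-2^{-k})^{P/(2\cdot k!)}$, which is less than $1$ for large $P$.
\end{proof}

\subsection{Digits without carries}
Given integers $\mu_1,\mu_2,\ldots\ge2$, we write the non-negative integers as
$\sum_\nu y_\nu w_\nu$, where
$$
b_\nu=2hk\mu_\nu,\qquad w_\nu=b_1\cdots b_{\nu-1},\qquad 0\le y_\nu<b_\nu.
$$
The \emph{residue} of a digit in position $\nu$ is its class modulo $\mu_\nu$,
and the digit is \emph{small} if it is less than $2k\mu_\nu=b_\nu/h$. Restricted
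digits are used to avoid carries in \cite{Ru,Ci1}; see also \cite{BH} for random
sets subject to a similar constraint on fractional parts.

\begin{lm}\label{lm:digits}\leavevmode
\begin{enumerate}[label=\rm\alph*)]
\item If two sums of at most $h$ integers with small digits are equal, then in
each position the sums of the digits are equal.
\item Let $0\le y<b_\nu$ and let $r_1,\dots,r_k\in\Z/\mu_\nu\Z$ have sum $y$
modulo $\mu_\nu$. Then $k\mu_\nu+y$ is a sum of $k$ small digits with residues
$r_1,\dots,r_k$.
\item Every integer $0\le y<b_\nu$ is a sum of $k$ small digits.
\end{enumerate}
\end{lm}

\begin{proof}
In a) no carry occurs. For b), represent each $r_j$ in $[0,\mu_\nu)$. The integer
$(k\mu_\nu+y-\sum_jr_j)/\mu_\nu$ lies between $0$ and $k+2hk\le k(2k-1)$. So it
equals $t_1+\cdots+t_k$ with $0\le t_j<2k$, and we take the digits
$r_j+t_j\mu_\nu$. Finally c) follows from $k(2k\mu_\nu-1)\ge b_\nu$.
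\end{proof}

\subsection{Bases of order $h+1$}
We now prove Theorem \ref{th:cyclic}. Let $k=h+1$. Let $P$ be the largest prime
congruent to $1$ modulo $k$ for which $W=(2hkP)^h$ satisfies $2hkW\le N$. By the
prime number theorem in progressions, $N\ll W$. Hence $Y=\lfloor N/(hW)\rfloor$
is bounded.

We take $\mu_1=\cdots=\mu_h=P$. For each $x\in\F_P^*$ we choose, independently and
uniformly, small digits $z_\nu(x)$ with residue $x^\nu$ and an integer
$0\le y(x)<Y$. We put
$$
a(x)=\sum_{\nu=1}^hz_\nu(x)w_\nu+y(x)W.
$$
Since $0\le a(x)<N/h$, two sums of $h$ such numbers which are congruent modulo
$N$ are equal. Their first $h$ digits produce no carry, so the corresponding sums
of the $\gamma(x)$ are equal too. By Lemma \ref{lm:curve} a), the $a(x)$ form a
$B_h$ set $A$ in $\Z/N\Z$.

The integers
$$
\sum_{\nu=1}^h(kP+y_\nu)w_\nu+yW,\qquad 0\le y_\nu<b_\nu,\quad 0\le y\le k(Y-1),
$$
fill an interval of length at least $k(N/h-2W)\ge N$. Fix one of them, and apply
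Lemma \ref{lm:curve} b) to the vector $z$ formed by the residues of the $y_\nu$.
By Lemma \ref{lm:digits} b), for each of the resulting sets $X$, our integer
equals $\sum_{x\in X}a(x)$ with probability at least $((2k)^hY)^{-k}\gg1$. These
events are independent and $N\ll P^h$. Therefore $kA=\Z/N\Z$ with probability
tending to $1$.

Conversely, suppose that a $B_h$ set $A$ with $a$ elements satisfies
$hA=\Z/N\Z$. Then $N=\binom{a+h-1}{h}$. If $x_1,\dots,x_h\in A$ are distinct, the
element $x_1+\cdots+x_{h-1}-x_h$ determines $x_h$ and $\{x_1,\dots,x_{h-1}\}$, by
the $B_h$ property. Hence $h\binom ah\le\binom{a+h-1}h$. This bounds $a$, and
therefore $N$, and Theorem \ref{th:cyclic} follows.

\section{\bf Bases of order $2h-1$ in the integers}\label{S3}

\subsection{A reduction to finite groups}
From now on, we write
$$
s_n=n^4,\qquad d_n=s_n-s_{n-1},\qquad T_n=\big\lceil2^{n^{7/2}}\big\rceil,
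\qquad\alpha_n=2^{-n^{3/2}}.
$$
Note that $d_i=O(n^3)$ for $i\le n$.

For $i\ge1$, let $\Gamma_i$ be a cyclic group with
$2\le\abs{\Gamma_i}\le2^{d_i+1}$, and let $G_n=\Gamma_1\times\cdots\times\Gamma_n$.
Suppose that for all large $n$ we are given pairwise disjoint finite sets $E_n$
and maps
$$
\psi=(\psi_1,\dots,\psi_n):E_n\to G_n.
$$
If $p\in E_n$, we call $n(p)=n$ its \emph{level}, and we set $\psi_i(p)=0$ for
$i>n$.

A \emph{configuration of level $n$} is a pair of lists $p_1,\dots,p_m$ and
$p_1',\dots,p_m'$, where $1\le m\le h$, such that no element appears in both lists
and
$$
n(p_j)=n(p_j')=n_j,\qquad n=n_1\ge n_2\ge\cdots\ge n_m.
$$
Repetitions within a list are allowed. An index $i\le n$ is \emph{clean} for this
configuration if $i-1\notin\{n_1,\dots,n_m\}$. Thus at most $h$ indices are not
clean. The configuration is a \emph{relation} if
$$
\sum_{j=1}^m\psi_i(p_j)=\sum_{j=1}^m\psi_i(p_j')\qquad\text{for every clean }i.
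$$
For $F\subset E_n$, we denote by $\Sigma(F)$ the set of the sums
$\sum_{p\in X}\psi(p)$, where $X$ runs over the $k$-element subsets of $F$.

\begin{prop}\label{prop:transfer}
Suppose that there is no relation. Suppose also that, for every large $n$, the
set $E_n$ has $T_n$ pairwise disjoint subsets $F$ such that
$\abs{\Sigma(F)}\ge\alpha_n\abs{G_n}$. Then some $B_h$ set of positive integers
is an asymptotic basis of order $k$.
\end{prop}

The sets $\Sigma(F)$ need only cover a small part of $G_n$. We shall reach the
rest by translation, and record the translations in such a way that they cancel
in any equality between sums of $h$ terms.

\begin{proof}
We may discard finitely many of the sets $E_n$. So we assume that all levels are
large, and in particular larger than $2h$.

\medskip\noindent\emph{The translations.}
Let $S_n$ be the set of the elements of $G_n$ which lie in $\Sigma(F)$ for at
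least $\alpha_nT_n/2$ of the given sets $F$. By double counting,
$\abs{S_n}\ge\alpha_n\abs{G_n}/2$.

We enlarge $S_n$ by a classical doubling argument (compare \cite{ER}). If the
complement of a set $S\subset G_n$ has density $\beta$, then the complement of
$S\cup(S+\delta)$ has density $\beta^2$ on average over $\delta\in G_n$. We apply
this $n^2$ times. Since $(1-\alpha_n/2)^{2^{n^2}}<1/\abs{G_n}$, we obtain
$\delta_{n,1},\dots,\delta_{n,n^2}\in G_n$ such that
\begin{equation}\label{eq:cover}
G_n=S_n+\Big\{\sum_{j=1}^{n^2}e_j\delta_{n,j}\ :\ e_j\in\{0,1\}\Big\}.
\end{equation}

\medskip\noindent\emph{The encoding.}
Fix $P$, $U_0$ and $U_1$ as in Lemma \ref{lm:colours}. The $i$th \emph{layer} is
the group
$$
\Gamma_i\times\prod_{n=i}^{i+2h}\ \prod_{j=0}^{n^2}\F_P^h,
$$
and its factor $\F_P^h$ with indices $n,j$ is the \emph{slot} $(i,n,j)$. We list
the cyclic factors of the first layer, then those of the second, and so on, as
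$\Z/\mu_1\Z,\Z/\mu_2\Z,\ldots$ We use the digits attached to this sequence in
Section \ref{S2}. The $i$th layer occupies $O(i^2)$ positions, and the product of
the corresponding $b_\nu$ is $2^{O(i^3)}$.

An \emph{encoding} of $p\in E_n$ consists of bits $\epsilon_0=1$ and
$\epsilon_1,\dots,\epsilon_{n^2}\in\{0,1\}$, together with an integer $a(p)$ whose
digits are small and satisfy the following conditions.
\begin{enumerate}[label=\roman*)]
\item For $i\le n$, the residue in the position of $\Gamma_i$ is the $i$th
coordinate of $\psi(p)+\sum_{j\ge1}\epsilon_j\delta_{n,j}$.
\item For $i\le n$, the residues in the slot $(i,n',j)$ form an element of
$U_{\epsilon_j}$ if $n'=n$, and an element of $U_0$ if $n'\ne n$.
\item The digits in the layers $n+2,n+3,\ldots$ are zero.
\end{enumerate}
The digits in layer $n+1$ are arbitrary small digits. We have $a(p)>0$ by ii),
and $p$ has at most $2^{O(n^3)}$ encodings. We choose one uniformly at random,
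independently for all $p$, and let $A$ be the set of the integers $a(p)$.

\medskip\noindent\emph{The set $A$ is always a $B_h$ set.}
Otherwise, after cancelling common terms, we have
$$
a(p_1)+\cdots+a(p_m)=a(p_1')+\cdots+a(p_m'),
$$
where $1\le m\le h$ and the two lists have no element in common. By Lemma
\ref{lm:digits} a), the sums of the residues agree in every position.

Let $n$ be one of the at most $2h$ levels that occur. Choose $i\in[n-2h,n]$ such
that $i-1$ is not one of these levels. In layer $i$, each term either obeys i)
and ii) or has zero digits. The terms which put an element of $U_1$ in the slot
$(i,n,j)$ are exactly those of level $n$ with $\epsilon_j=1$. By Lemma
\ref{lm:colours} a), there are as many of them on both sides.

For $j=0$, this says that both sides have the same number of terms of each level.
So the two lists form a configuration once they are reordered. For $j\ge1$, it
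says that each $\delta_{n,j}$ is used equally often on both sides. At a clean
index, the translations therefore cancel in i). The configuration is then a
relation, contrary to our hypothesis.

\medskip\noindent\emph{The set $A$ is almost surely an asymptotic basis of order $k$.}
Let $R_n$ be the sum of $k\mu_\nu w_\nu$ over the positions of the first $n$
layers. Given a large integer $N$, define $n$ by $R_n\le N<R_{n+1}$. Since
$k\mu_\nu<b_\nu$, the digits $y_\nu$ of $N-R_n$ vanish beyond layer $n+1$. Their
residues in the positions of $\Gamma_1,\dots,\Gamma_n$ form an element $z\in G_n$.
By \eqref{eq:cover}, there are bits $e_j$ and at least $\alpha_nT_n/2$ pairwise
disjoint $k$-element sets $\{p_1,\dots,p_k\}\subset E_n$ such that
$$
\psi(p_1)+\cdots+\psi(p_k)+\sum_{j\ge1}e_j\delta_{n,j}=z.
$$

Fix one of these sets. For $j\ge1$, give $p_1$ the bit $e_j$ and give
$p_2,\dots,p_k$ the bit $0$. By Lemma \ref{lm:colours} b), we can choose residues
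obeying i) and ii) whose sum is the residue of $y_\nu$ in every position of the
first $n$ layers. By Lemma \ref{lm:digits} b), they lift to small digits with sum
$k\mu_\nu+y_\nu$. By Lemma \ref{lm:digits} c), we can choose small digits with sum
$y_\nu$ in layer $n+1$. For these encodings, $a(p_1)+\cdots+a(p_k)=N$.

Each of our sets thus represents $N$ with probability at least $2^{-O(n^3)}$,
independently of the others. Consequently
$$
\PP(N\notin kA)\le\exp\big(-2^{n^{7/2}-O(n^3)}\big).
$$
As $R_{n+1}=2^{O(n^4)}$, the sum of these probabilities over $N$ converges. The
Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Random moduli}
We follow Cilleruelo \cite{Ci1} in reducing primes modulo random primes. Fix a
real number $c$ with $1/k<c<1$, and let $\cP_n$ be the set of the primes in
$(2^{cs_n-1},2^{cs_n}]$. We consider only those $n$ which are large enough for
these sets to be pairwise disjoint and for their elements to exceed $2^{d_n+1}$.
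By Chebyshev's estimates,
$$
n^{-4}2^{cs_n}\ll\abs{\cP_n}\le2^{cs_n}.
$$
For each $i\ge1$, let $q_i$ be a uniformly random prime in $(2^{d_i},2^{d_i+1}]$,
these choices being independent. The $q_i$ are distinct. We take
$\Gamma_i=(\Z/q_i\Z)^*$, so that sums in $\Gamma_i$ are products modulo $q_i$.

A non-zero integer $x$ with $\abs x\le2^{O(n^4)}$ has $O(n^4/d_i)$ prime factors
larger than $2^{d_i}$, whereas $q_i$ takes $\gg2^{d_i}/d_i$ values. Hence
\begin{equation}\label{eq:div}
\PP(q_i\text{ divides }x)\ll n^42^{-d_i}\qquad(i\le n).
\end{equation}

\begin{prop}\label{prop:criterion}
Suppose that random maps $\psi:\cP_n\to G_n$ have the following two properties.
\begin{enumerate}[label=\rm\alph*)]
\item Uniformly for $k$-element sets $X,Y\subset\cP_n$ with $\abs{X\setminus Y}=r$,
$$
\PP\Big(\sum_{p\in X}\psi(p)=\sum_{p\in Y}\psi(p)\Big)\le n^{O(n)}2^{-\min(1,cr)s_n}.
$$
\item Almost surely, the number of relations of level $n$ is $o(\abs{\cP_n})$.
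\end{enumerate}
Then some $B_h$ set of positive integers is an asymptotic basis of order $k$.
\end{prop}

\begin{proof}
Fix $4T_n$ pairwise disjoint subsets $F$ of $\cP_n$, each of cardinality
$$
f=\big\lfloor\abs{\cP_n}/(4T_n)\big\rfloor=2^{(c+o(1))s_n}.
$$
Let $\mathcal E(F)$ be the number of pairs of $k$-element subsets of $F$ over which
$\psi$ has the same sum. By a),
$$
\mathbb E\big(\mathcal E(F)\big)\le n^{O(n)}\sum_{r=0}^kf^{k+r}2^{-\min(1,cr)s_n}
\le n^{O(n)}f^{2k}2^{-s_n}.
$$
Here we used that $ck>1$, which gives $f^{k-r}\ge2^{(1-cr)s_n}$ for large $n$ when
$cr<1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
$\sum_F\mathcal E(F)$ is at most $n^2$ times its mean for all large $n$. At least
$2T_n$ of the sets $F$ then satisfy
\begin{equation}\label{eq:energy}
\mathcal E(F)\le n^{O(n)}f^{2k}2^{-s_n}.
\end{equation}

Fix an outcome for which both this and b) hold. Let $E_n$ be obtained from $\cP_n$
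by deleting the primes that appear in a relation of level $n$. No relation is
left. We have deleted $o(fT_n)$ primes, so for large $n$ at least $T_n$ of the sets
$F$ satisfy \eqref{eq:energy} and keep at least half of their elements. For these,
the Cauchy--Schwarz inequality gives
$$
\abs{\Sigma(F\cap E_n)}\ge\binom{\lceil f/2\rceil}{k}^2\Big/\mathcal E(F)
\ge n^{-O(n)}2^{s_n}\ge\alpha_n\abs{G_n},
$$
because $\abs{G_n}\le2^{s_n+n}$. Proposition \ref{prop:transfer} now applies.
\end{proof}

\subsection{The order $2h-1$}
We can now prove Theorem \ref{th:first}. Let $k=2h-1$. The inequality
\begin{equation}\label{eq:c}
2c(h-1)<1-c^2
\end{equation}
holds at $c=1/k$, where its left-hand side equals $1-c$. We fix $c>1/k$ for which
it still holds. For $p\in\cP_n$ and $i\le n$, let $\psi_i(p)$ be the class of $p$
modulo $q_i$.

Different sets of primes have different products. So condition a) of Proposition
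\ref{prop:criterion} follows from \eqref{eq:div} and the independence of the $q_i$.

Condition b) follows from Cilleruelo's count \cite{Ci1}, which we recall. Consider
a configuration of level $n$ and let $\sigma=\sum_js_{n_j}$. It is a relation
exactly when, for each clean $i$, the prime $q_i$ divides the non-zero integer
\begin{equation}\label{eq:difference}
\prod_{n_j\ge i}p_j-\prod_{n_j\ge i}p_j'.
\end{equation}
By \eqref{eq:div}, this has probability at most $2^{-s_n+O(n^3)}$.

All the indices $i\le n_m$ are clean and give the same integer
\eqref{eq:difference}, whose absolute value is at most $2^{c\sigma}$. A relation
therefore satisfies $s_{n_m}\le c\sigma$. It follows that
$\sigma\le(h-1)s_n+c\sigma$, that is, $\sigma\le(h-1)s_n/(1-c)$.

There are $n^{O(1)}$ choices for the levels, and at most $2^{2c\sigma}$
configurations for each choice. The expected number of relations of level $n$ is
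thus at most $2^{\theta s_n+O(n^3)}$, where
$$
\theta=\frac{2c(h-1)}{1-c}-1<c
$$
by \eqref{eq:c}. Markov's inequality and the Borel--Cantelli lemma give b).
Theorem \ref{th:first} follows.

\section{\bf Bases of smaller order in the integers}\label{S4}

For $h\le10^6$, Theorem \ref{th:second} is a consequence of Theorem
\ref{th:first}. We therefore assume that $h>10^6$, and we set
$$
\lambda=\frac12+10^{-6},\qquad c=\frac\lambda h,\qquad
k=\Big\lfloor\frac1c\Big\rfloor+1,\qquad M=4000.
$$
Then $h<k\le(2-10^{-6})h$, $ck>1$ and $cM<1$. We have to find maps $\psi$ to which
Proposition \ref{prop:criterion} applies.

Let us first describe the idea. There are now too many configurations for the
previous count to succeed. However, a relation must contain a term of intermediate
level, for otherwise one of the integers \eqref{eq:difference} would have too many
prime factors. We set aside one modulus in $25$ to detect such a term, and at these
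moduli we replace each prime by an auxiliary random prime. At some of them, the
terms close to the top level use primes so small that a product of $h$ of them is
far below the modulus, although a product of $k$ of them exceeds it. The terms of
intermediate level use much larger primes, which suffice to identify them. As a
result, a relation needs many terms well below the top level, and such
configurations are rare enough.

\subsection{The auxiliary primes}
Let $i_0$ be a large constant. An index $i$ is \emph{marked} if $i\ge i_0$ and
$25$ divides $i$. Otherwise it is \emph{plain}. Since $d_i$ is increasing, we have,
uniformly for $0\le x\le y\le1$,
\begin{equation}\label{eq:length}
\sum_{\substack{i\text{ marked}\\ xs_n\le s_i\le ys_n}}d_i=\frac{y-x}{25}\,s_n+O(n^3).
\end{equation}
The same holds for plain indices, with $24/25$ in place of $1/25$.

The \emph{generation} of an index or of a level $i$ is
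$g(i)=\lfloor6\log_2s_i\rfloor$. For $i\le n$, let
$$
\ell(i,n)=\begin{cases}1&\text{if }g(n)-g(i)\in\{19,20\},\\
M&\text{otherwise.}\end{cases}
$$
For each marked $i$ and each $\ell\in\{1,M\}$, we split the primes of the interval
$(2^{c\ell d_i-1},2^{c\ell d_i}]$ into classes $\Pi(i,\ell,r)$ indexed by
$r\in\Z/i\Z$. If $i_0$ is large enough, the two intervals are disjoint and we can
arrange that
$$
\abs{\Pi(i,\ell,r)}\ge i^{-5}2^{c\ell d_i}.
$$

Let $p\in\cP_n$ and $i\le n$. If $i$ is plain, we put $\pi_i(p)=p$. If $i$ is
marked, we choose $\pi_i(p)$ uniformly at random in $\Pi(i,\ell(i,n),n\bmod i)$.
All these choices are independent of one another and of the moduli. In both cases
$\pi_i(p)\ne q_i$, and we let $\psi_i(p)$ be the class of $\pi_i(p)$ modulo $q_i$.
Events concerning different indices $i$ are independent.

\subsection{Three lemmas}
Consider two lists $(p_j)$ and $(p_j')$, each made of at most $k$ primes of level
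at most $n$, with no prime in common. Let $V$ be the set of the primes that appear
in them. We write
$$
Q_i=\prod_{n(p_j)\ge i}\pi_i(p_j),\qquad Q_i'=\prod_{n(p_j')\ge i}\pi_i(p_j'),\qquad
\Lambda_i=\frac c2\sum_{\substack{p\in V\\ n(p)\ge i}}\ell(i,n(p)).
$$

\begin{lm}\label{lm:local}
For every marked index $i\le n$, we have
\begin{align*}
\PP\big(Q_i\ne Q_i'\text{ and }Q_i\equiv Q_i'\bmod q_i\big)&\le n^{O(1)}2^{-d_i},\\
\PP\big(Q_i\equiv Q_i'\bmod q_i\big)&\le n^{O(1)}2^{-\min(1,\Lambda_i)d_i}.
\end{align*}
\end{lm}

\begin{proof}
The first bound follows from \eqref{eq:div} once the auxiliary primes are fixed.
For the second, it remains to estimate $\PP(Q_i=Q_i')$. One of the two lists, say
the first, contributes at least half of the sum defining $\Lambda_i$. Fix the
auxiliary primes of the second list. If $Q_i=Q_i'$, then $\pi_i(p)$ takes one of at
most $k$ given values for each prime $p$ of level at least $i$ in the first list.
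These events are independent for distinct $p$, and each has probability at most
$ki^52^{-c\ell(i,n(p))d_i}$. Hence $\PP(Q_i=Q_i')\le n^{O(1)}2^{-\Lambda_id_i}$.
\end{proof}

This already gives condition a) of Proposition \ref{prop:criterion}. Indeed, for
$r\ge1$, the lists $X\setminus Y$ and $Y\setminus X$ satisfy $\Lambda_i\ge cr$ at
every marked index, and \eqref{eq:div} applies at every plain index. The case
$r=0$ is trivial.

\begin{lm}\label{lm:identify}
Almost surely, the following holds for all large $n$. Let $Y,Y'\subset\cP_n$ be
disjoint non-empty sets with at most $h$ elements each. Let $I$ be a set of marked
indices $i\le n$ such that $\ell(i,n)=M$ and $\pi_i(Y)=\pi_i(Y')$ for all $i\in I$.
Then
$$
M\sum_{i\in I}d_i<2.05\,s_n.
$$
\end{lm}

\begin{proof}
By symmetry, we may suppose that $r=\abs Y\ge\abs{Y'}$. There are at most
$2^{2crs_n}$ choices for $(Y,Y')$ and at most $2^n$ for $I$. If $I$ violates the
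inequality, the probability that $\pi_i(Y)\subset\pi_i(Y')$ for all $i\in I$ is at
most
$$
\prod_{i\in I}\big(hi^52^{-cMd_i}\big)^r\le n^{O(n)}2^{-2.05\,crs_n}.
$$
The statement thus fails at level $n$ with probability at most
$n^{O(n)}2^{-0.05\,cs_n}$, which is summable.
\end{proof}

\begin{lm}\label{lm:middle}
If $n$ is large, every relation of level $n$ has a term whose level $n^*$ satisfies
$s_n/8\le s_{n^*}\le s_n/\sqrt2$.
\end{lm}

\begin{proof}
Otherwise the non-zero integer \eqref{eq:difference} is the same for all $i$ such
that $s_n/8\le s_i\le s_n/\sqrt2$. Its absolute value is at most $2^{\lambda s_n}$,
and it is divisible by $q_i$ whenever such an $i$ is plain and clean. Hence
$$
\frac{24}{25}\Big(\frac1{\sqrt2}-\frac18\Big)s_n\le\lambda s_n+O(n^3).
$$
This is false for large $n$, since the constant on the left exceeds $0.55$.
\end{proof}

\subsection{Counting the relations}
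The next proposition gives condition b) of Proposition \ref{prop:criterion}, and
so completes the proof of Theorem \ref{th:second}.

\begin{prop}\label{prop:none}
Almost surely, there is no relation of level $n$ once $n$ is large enough.
\end{prop}

\begin{proof}
Let $n$ be large and put $J=g(n)$, so that $2^{J/6}\le s_n<2^{(J+1)/6}$. We shall
use the implications
\begin{equation}\label{eq:generations}
g(i)\le J-2\ \Longrightarrow\ s_i<0.9\,s_n,\qquad
g(i)\le J-19\ \Longrightarrow\ s_i<s_n/8.
\end{equation}
Call a marked index \emph{critical} if its generation is $J-21$, $J-20$ or $J-19$.
A critical index satisfies $s_i>2^{-22/6}s_n>s_n/16$, and hence $i>n/2$.

\medskip\noindent\emph{Step 1: the critical indices.}
For a relation of level $n$, let $I$ be the set of the critical indices $i$ such
that $Q_i=Q_i'$. We say that the relation is \emph{regular} if
\begin{equation}\label{eq:regular}
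M\sum_{i\in I}d_i\le1.45\,s_n.
\end{equation}
Almost surely, all the relations of large level are regular. To see this, take
$n^*$ as in Lemma \ref{lm:middle}, and let $Y$ and $Y'$ be the sets of the primes
of level $n^*$ in the two lists. We have $J-18\le g(n^*)\le J-3$. So $i<n^*$ and
$\ell(i,n^*)=M$ for every critical $i$. As $n<2i$, the levels between $i$ and $n$
are distinct modulo $i$, and they draw their auxiliary primes from disjoint
classes. Unique factorisation then gives $\pi_i(Y)=\pi_i(Y')$ for all $i\in I$. We
apply Lemma \ref{lm:identify} at level $n^*$ and obtain \eqref{eq:regular}, since
$2.05/\sqrt2<1.45$.

In Steps 2 and 3 we consider a fixed regular relation of level $n$. In each of the
three critical generations, $s_i$ ranges over an interval of length at least
$$
(2^{1/6}-1)\,2^{-22/6}s_n>0.0096\,s_n.
$$
By \eqref{eq:length}, the sum of the $d_i$ over the clean critical indices of that
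generation exceeds $1.5\,s_n/M$ for large $n$. By \eqref{eq:regular}, one of these
indices, say $i'$, is not in $I$. The positive integers $Q_{i'}$ and $Q_{i'}'$ are
distinct and congruent modulo $q_{i'}$, so one of them exceeds $2^{d_{i'}}$. Thus
each critical generation contains an index $i'$ such that
\begin{equation}\label{eq:full}
c\sum_{j\,:\,n_j\ge i'}\ell(i',n_j)>1.
\end{equation}

\medskip\noindent\emph{Step 2: the deficiency.}
For $p\in V$, write $\kappa_p=s_{n(p)}/s_n\le1$, and define
$$
D=c\Big(2h-\sum_{p\in V}\kappa_p\Big).
$$
Let $u$ be the number of $j$ such that $g(n_j)\le J-2$. We apply \eqref{eq:full} in
generation $J-20$. There $\ell(i',n_j)=1$ whenever $g(n_j)\ge J-1$, so
$1<\lambda+cMu$. On the other hand, \eqref{eq:generations} gives
$\sum_{p\in V}\kappa_p\le2(h-u/10)$. Hence
\begin{equation}\label{eq:deficiency}
D\ge\frac{cu}5>\frac{1-\lambda}{5M}>2.4\cdot10^{-5}.
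\end{equation}

\medskip\noindent\emph{Step 3: the loss.}
Let $I_0$ be the set of the marked indices $i\le n$ which are not critical. We
claim that
\begin{equation}\label{eq:loss}
L:=\sum_{i\in I_0\cup I}\max(0,1-\Lambda_i)\,d_i\le0.91\,Ds_n+O(n^3).
\end{equation}
If $D>1/20$, this follows from the bound $L\le s_n/25+O(n^3)$. So we suppose that
$D\le1/20$.

We first treat $I_0$. Let $V'$ be the set of the $p\in V$ with $\kappa_p\ge1-2D$.
Since $\abs V\le2h$, we have $D\ge2cD(2h-\abs{V'})$. As $D>0$, this yields
$c\abs{V'}\ge2\lambda-1/2\ge1/2$. By \eqref{eq:generations}, the level of each
$p\in V'$ has generation $J-1$ or $J$. If $i\in I_0$ and $s_i\le(1-2D)s_n$, then
every $p\in V'$ therefore satisfies $n(p)\ge i$ and $\ell(i,n(p))=M$. For such an
index, $\Lambda_i\ge M/4>1$. By \eqref{eq:length}, the other indices of $I_0$
contribute at most $0.08\,Ds_n+O(n^3)$ to $L$.

Now let $i\in I$. Choose $i'$ in the same generation satisfying \eqref{eq:full}.
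Let $t$ be the number of primes of $V$ whose level has generation $g(i)$. We rewrite
the left-hand side of \eqref{eq:full} as $c/2$ times a sum over the entries of both
lists. From this sum we remove the repetitions, of which there are at most
$2h-\abs V$, and then those of the $t$ primes just mentioned that occur in it. Each
removed entry contributes at most $cM/2$. Every remaining prime $p$ has
$g(n(p))>g(i)$, so that $n(p)>i$ and $\ell(i',n(p))=\ell(i,n(p))$. Consequently
$$
1<\Lambda_i+\frac{cM}2\big(2h-\abs V+t\big).
$$
Moreover, \eqref{eq:generations} gives
$$
D=c\big(2h-\abs V\big)+c\sum_{p\in V}(1-\kappa_p)\ge\frac{7c}8\big(2h-\abs V+t\big).
$$
Hence $1-\Lambda_i\le4MD/7$. By \eqref{eq:regular}, the indices of $I$ contribute
at most $0.83\,Ds_n$ to $L$. This proves \eqref{eq:loss}.

\medskip\noindent\emph{Step 4: the first moment.}
The \emph{shape} of a configuration consists of its levels $n_1,\dots,n_m$ and of
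the pattern of equalities within each list. There are $n^{O(1)}$ shapes of level
$n$, and at most $2^n$ sets $I$ of critical indices. The quantities $D$ and $L$
depend only on the shape and on $I$. In counting regular relations, we may therefore
restrict to the choices of a shape and a set $I$ for which \eqref{eq:deficiency}
and \eqref{eq:loss} hold.

Fix such a choice. The number of configurations of that shape is at most
$$
\prod_{p\in V}2^{c\kappa_ps_n}=2^{(2\lambda-D)s_n}.
$$
For each of them, we bound the probability that it is a relation with associated
set $I$. We ignore the indices which are not clean. We use \eqref{eq:div} at the
plain indices, the first bound of Lemma \ref{lm:local} at the critical indices
outside $I$, and the second bound on $I_0\cup I$. By independence, the probability
is at most $2^{-s_n+L+O(n^3)}$.

By \eqref{eq:loss}, our choice contributes at most
$2^{(2\lambda-1-0.09D)s_n+O(n^3)}$ to the expected number of regular relations of
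level $n$. By \eqref{eq:deficiency},
$$
2\lambda-1-0.09\,D<2\cdot10^{-6}-2.16\cdot10^{-6}<-10^{-7}.
$$
Summing over all choices, we find that this expectation is at most
$2^{-10^{-7}s_n+O(n^3)}$, which is summable over $n$. Almost surely there is thus
no regular relation of large level. By Step 1, there is almost surely no relation
of large level at all.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} P.-Y. Bienvenu and F. Hennecart, \emph{On the density or measure of
sets and their sumsets in the integers or the circle}, J. Number Theory
\textbf{212} (2020), 285--310.

\bibitem{Ci1} J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math.
\textbf{255} (2014), 474--486.

\bibitem{Ci2} J. Cilleruelo, \emph{On Sidon sets and asymptotic bases}, Proc. Lond.
Math. Soc. (3) \textbf{111} (2015), 1206--1230.

\bibitem{DP} J.-M. Deshouillers and A. Plagne, \emph{A Sidon basis}, Acta Math.
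Hungar. \textbf{123} (2009), 233--238.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group
theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{ESS} P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os, \emph{On additive
properties of general sequences}, Discrete Math. \textbf{136} (1994), 75--99.

\bibitem{KRS} S. Z. Kiss, E. Rozgonyi and C. S\'andor, \emph{On Sidon sets which are
asymptotic bases of order $4$}, arXiv:1304.5749.

\bibitem{KS1} S. Z. Kiss and C. S\'andor, \emph{Generalized asymptotic Sidon basis},
arXiv:1909.01714.

\bibitem{KS2} S. Z. Kiss and C. S\'andor, \emph{On $B_h[1]$-sets which are asymptotic
bases of order $2h$}, arXiv:2202.13841.

\bibitem{Mi} G. Micheli, \emph{Constructions of locally recoverable codes which are
optimal}, arXiv:1806.11492.

\bibitem{Ni} W. Niu, \emph{An asymptotic Sidon basis of order $3-\eta$},
arXiv:2607.11351.

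\bibitem{Pi} C. Pilatte, \emph{A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem
on asymptotic Sidon bases of order $3$}, Compos. Math. \textbf{160} (2024),
1418--1432.

\bibitem{Ru} I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory
\textbf{68} (1998), 63--71.

\bibitem{Sa} W. Sawin, \emph{Square-root cancellation for sums of factorization
functions over squarefree progressions in $\F_q[t]$}, Acta Math. \textbf{233} (2024),
285--418.

\bibitem{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed.,
Graduate Texts in Mathematics 254, Springer, 2009.

\end{thebibliography}

\end{document}
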